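\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Ab}{\mathbf A}
\newcommand{\ab}{\mathbf a}
\newcommand{\Eb}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Energy near the second critical field]{A short proof of the Ginzburg-Landau energy asymptotics near the second critical field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fournais and Kachmar showed that, near the second critical field, the local energy of a minimizer of the two-dimensional Ginzburg-Landau functional is to leading order the sum of a surface term and a bulk term. We give a short proof of their theorem in its full range of parameters. The proof rests on two integrations by parts. It uses no pointwise or regularity estimates for minimizers, no decay estimates, no periodic problem and no projection onto the lowest Landau level.
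\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^2$ be a bounded, smooth and simply connected domain, the cross section of a superconducting wire. The Ginzburg-Landau energy that a configuration $(\psi,\Ab)\in H^1(\Omega;\C)\times H^1(\Omega;\R^2)$ carries in $D\subset\Omega$ is
\begin{equation}\label{eq-GL}
\mathcal E(\psi,\Ab;D)=\int_D\Big(|(\nabla-i\kappa H\Ab)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4+(\kappa H)^2|\curl\Ab-1|^2\Big)\,dx\,.
\end{equation}
The parameter $\kappa$ characterizes the material, and $H$ measures the applied field. A \emph{minimizer} will always mean a minimizer of $\mathcal E(\cdot,\cdot\,;\Omega)$. For large $\kappa$, superconductivity leaves the interior of the sample and survives only at its surface when $H$ increases through the second critical field $H_{C_2}\approx\kappa$. We are concerned with this transition.

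\subsection{Earlier results}
Above $H_{C_2}$, Pan \cite{Pa} proved that the energy is of order $\kappa$ and is spread evenly along $\partial\Omega$. Below $H_{C_2}$, Sandier and Serfaty \cite{SS} proved that it is of order $\kappa^2$ and is spread evenly over $\Omega$. Aftalion and Serfaty \cite{AS} related this bulk energy to the Abrikosov problem. The two regimes were joined by Fournais and Kachmar \cite{FK}, whose result is Theorem~\ref{thm-main} below.

Their proof controls its errors by a sharp interior $L^\infty$-bound on $\psi$, which comes from a blow-up argument and a rigidity result of \cite{FH}. It also uses uniform elliptic estimates, the spectral gap of the Landau Hamiltonian on a torus, the Abrikosov problem, and the decay of minimizers in a half-strip. Part of the range of $H$ is taken from \cite{Pa}.

The closest later work is \cite{FK3,FKP}, where the ground state energy and the distribution of $|\psi|^4$ are found in three dimensions. These papers dispense with the sharp $L^\infty$-bound on $\psi$. They still use its analogue in the plane from \cite{FH}, elliptic estimates, the periodic problem and decay estimates. Kachmar \cite{Ka} refined the bulk results of \cite{FK}, again by means of the $L^\infty$-bound.

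\subsection{Main results}
As in \cite{FK}, an open set $D\subset\Omega$ is \emph{smooth} if $D=\widetilde D\cap\Omega$ for some smooth open set $\widetilde D\subset\R^2$. We allow a \emph{domain} to have any finite number of components. The symbol $|\cdot|$ denotes length for subsets of a boundary curve and area otherwise, and $[x]_+=\max(x,0)$. The universal constants $E_1$ and $E_2$ are those of \cite{FK}; see \eqref{eq-E1} and \eqref{eq-E2}.

\begin{thm}[{\cite[Theorem~1.2 and Corollary~1.3]{FK}}]\label{thm-main}
Let $H=\kappa-\mu\sqrt\kappa$, where $\mu=\mu(\kappa)=o(\sqrt\kappa)$, and let $D\subset\Omega$ be a smooth domain. As $\kappa\to\infty$, every minimizer $(\psi,\Ab)$ satisfies
\begin{equation}\label{eq-main}
\mathcal E(\psi,\Ab;D)=-E_1|\overline D\cap\partial\Omega|\,\kappa-E_2|D|\,[\mu]_+^2\kappa+o\big(\max(1,[\mu]_+^2)\kappa\big)\,.
\end{equation}
The quantity $-\frac{\kappa^2}2\int_D|\psi|^4\,dx$ has the same expansion.
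\end{thm}

We bound $\frac{\kappa^2}2\int_X|\psi|^4$ from above by its expected value, for all sets $X$ at once. A test configuration shows that the bound is sharp for $X=\Omega$, and this makes it sharp locally. Three observations keep the argument short.
\begin{enumerate}
\item The errors made in cutting off $\psi$ are all controlled by $\|\psi\|_{L^4}$ and the Cauchy-Schwarz inequality. This includes the error at $\partial D$, where no trace of $\nabla\psi$ is needed.
\item In the bulk, the two quadratic terms of \eqref{eq-GL} nearly cancel. We perform the cancellation exactly, by the identity \eqref{eq-Bog}, \emph{before} approximating $\Ab$. An $L^2$-bound on $\curl\Ab-1$ then suffices to pass to a constant field, in a single gauge on all of $\Omega$.
\item Averaging a cut-off over its translates compares the bulk energy directly with the Dirichlet problem that defines $E_2$.
\end{enumerate}
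All values of $\mu$ are treated together. The only fact we take from the theory of superconductivity is that the limits defining $E_1$ and $E_2$ exist, and Remark~\ref{rem-limits} shows that this too is elementary. The $L^\infty$-bound \cite[Theorem~1.4]{FK} is a separate result, which we neither use nor reprove.

Several of our tools are borrowed. The identity \eqref{eq-Bog} is that of Bogomol'nyi \cite{Bo}. The $L^4$-bound in Lemma~\ref{lem-apriori} is a version of a bound of Almog \cite{Al}. One-sided local bounds on $\int|\psi|^4$, obtained by testing the equation with a cut-off, appear in \cite{FK3,FKP}. Boundary coordinates and tiling are used as in \cite{Pa,FK,FK3}. Averaging over translates is the sliding localization of many-body theory \cite{CLY}.

Section~\ref{sec-prel} contains the a priori estimates and the two limiting problems. The upper and lower bounds occupy Sections~\ref{sec-ub} and~\ref{sec-lb}, and Theorem~\ref{thm-main} is deduced in Section~\ref{sec-proof}.

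\section{Preliminaries}\label{sec-prel}

\subsection{Scaling and notation}
Let $(\psi,\Ab)$ be a minimizer, and put
\[
L=\sqrt{\kappa H}\,,\quad \lambda=\frac\kappa H\,,\quad \omega=L\Omega\,,\quad u(x)=\psi(x/L)\,,\quad \ab(x)=L\Ab(x/L)\,,\quad B=\curl\ab-1\,.
\]
Thus $L\sim\kappa$ and $\lambda\to1$. Let $\Ab_0(x)=\frac12(-x_2,x_1)$. For any potential $\mathbf b$ we write $\nabla_{\mathbf b}=\nabla-i\mathbf b$ and
\[
e_{\mathbf b}(v)=|\nabla_{\mathbf b}v|^2-\lambda|v|^2+\frac\lambda2|v|^4\,,\qquad q_{\mathbf b}(v)=|\nabla_{\mathbf b}v|^2+|v|^2+|v|^4\,.
\]
A change of variables gives
\begin{equation}\label{eq-scaled}
\mathcal E(\psi,\Ab;D)=\int_{LD}\big(e_\ab(u)+L^2B^2\big)\,.
\end{equation}
Set
\[
\gamma=[\lambda-1]_+\,,\qquad \tau=\max(\gamma,L^{-1/2})\,,\qquad N=\tau^2L^2=\max(\gamma^2L^2,L)\,.
\]
Since $\gamma^2L^2=\lambda[\mu]_+^2\kappa$, the error allowed in \eqref{eq-main} is $o(N)$. We shall compare the two measures
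\[
m(X)=\frac\lambda2\int_X|u|^4\,,\qquad \cA(X)=E_1|X\cap\partial\omega|+E_2\gamma^2|X\cap\omega|\,.
\]
Here $m(LD)=\frac{\kappa^2}2\int_D|\psi|^4$, and the right side of \eqref{eq-main} is $-\cA(L\overline D)+o(N)$.

The boundary layer will have width $T$ and the bulk cells will have side $R$, where
\[
T=\max(|\lambda-1|,L^{-1/2})^{-1/2}\,,\qquad R=L^{1/3}\,.
\]
With these choices,
\begin{equation}\label{eq-T}
T\to\infty\,,\qquad T\le L^{1/4}\,,\qquad \max(\tau,\,|\lambda-1|,\,T^2/L)\le T^{-2}\,.
\end{equation}
For $x\in\omega$ let $t(x)=\dist(x,\partial\omega)$. Sets such as $\{t<T\}$ are subsets of $\omega$. We write $X^r=\{x\in\R^2:\dist(x,X)<r\}$. Throughout, $\kappa$ is large. Constants $C$ and remainders $o(\cdot)$ are uniform in the minimizer and in the sets $X$ and functions $v$ that occur below.

\subsection{A priori estimates}
We use two identities. The first comes from varying $u$ in the direction $f^2u$, where $f$ is real and Lipschitz:
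\begin{equation}\label{eq-test}
\int_\omega\big(|\nabla_\ab(fu)|^2-\lambda f^2|u|^2+\lambda f^2|u|^4\big)=\int_\omega|\nabla f|^2|u|^2\,.
\end{equation}
For $f=1$ it gives
\begin{equation}\label{eq-total}
\mathcal E(\psi,\Ab;\Omega)=-m(\omega)+L^2\|B\|_2^2\,.
\end{equation}
If $0\le f\le1$ and $f=1$ on $X$, then $2f^2-f^4\ge\mathbf 1_X$, and \eqref{eq-test} gives
\begin{equation}\label{eq-cut}
m(X)+\int_\omega e_\ab(fu)\le\int_\omega|\nabla f|^2|u|^2\,.
\end{equation}

For the second identity, let $\bar\partial_{\mathbf b}=(\partial_1-ib_1)+i(\partial_2-ib_2)$. If $U$ is a bounded Lipschitz domain, $\mathbf b\in H^1(U;\R^2)$ and $v\in H^1_0(U)$, then
\begin{equation}\label{eq-Bog}
\int_U|\nabla_{\mathbf b}v|^2=\int_U\big(|\bar\partial_{\mathbf b}v|^2+(\curl\mathbf b)|v|^2\big)\,.
\end{equation}
For smooth data this follows by integration by parts from $[\partial_1-ib_1,\partial_2-ib_2]=-i\curl\mathbf b$. The general case follows by density, since $H^1\subset L^4$.

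If $0\le f\le1$ and $f=0$ on $\partial\omega$, the two identities together yield
\begin{equation}\label{eq-int}
\|\bar\partial_\ab(fu)\|_2^2+\lambda\int_\omega f^2|u|^4\le\int_\omega\big(\gamma+|B|+|\nabla f|^2\big)|u|^2\,.
\end{equation}

\begin{lem}\label{lem-apriori}
We have $m(\omega)\le CN$ and $\|B\|_2\le C\tau$. Consequently,
\begin{equation}\label{eq-L2}
\int_{\{t<2T\}}|u|^2\le CT^{1/2}N\,,\qquad\int_\omega|u|^2\le\frac{CN}\tau\,,\qquad\int_\omega|B||u|^2\le\frac{CN}L\,.
\end{equation}
Moreover, after a gauge transformation,
\begin{equation}\label{eq-gauge}
\|(\ab-\Ab_0)u\|_2^2\le C\tau N\,.
\end{equation}
\end{lem}

\begin{proof}
Let $M=m(\omega)$. The configuration $(0,\Ab_0)$ has energy zero, so $L^2\|B\|_2^2\le M$ by \eqref{eq-total}. Add \eqref{eq-int} with $f=\min(1,t)$ to \eqref{eq-test} with $f=\min(1,[2-t]_+)$. By the Cauchy-Schwarz inequality,
\begin{align*}
2M&\le\int_\omega(\gamma+|B|)|u|^2+C\int_{\{t<2\}}|u|^2\\
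&\le C\big(\gamma L+\|B\|_2+L^{1/2}\big)M^{1/2}\le C(NM)^{1/2}+CM/L\,.
\end{align*}
Hence $M\le CN$ and $\|B\|_2\le C\tau$. The bounds \eqref{eq-L2} follow from Cauchy-Schwarz, because $L\le N$ and $N^{1/2}=\tau L$.

Let $\mathbf G(x)=(-x_2,x_1)/(2\pi|x|^2)$. The field $\Ab_0+\mathbf G*(B\mathbf 1_\omega)$ lies in $H^1(\omega)$ and has the same curl as $\ab$ in $\omega$. As $\omega$ is simply connected, we can choose the gauge so that it equals $\ab$. Young's inequality then gives
\[
\|\ab-\Ab_0\|_{L^4(\omega)}\le\|\mathbf G\|_{L^{4/3}(\{|x|<CL\})}\|B\|_2\le CL^{1/2}\tau\,.
\]
Since $\|u\|_4^2\le C\tau L$, H\"older's inequality proves \eqref{eq-gauge}.
\end{proof}

We keep this gauge from now on.

\subsection{The limiting boundary problem}
In the half-plane with coordinates $(s,t)$, $t>0$, let
\[
\Eb=(-t,0)\,,\qquad e^\flat(w)=|\nabla_\Eb w|^2-|w|^2+\tfrac12|w|^4\,,\qquad U_\ell=(-\ell,\ell)\times(0,\infty)\,.
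\]
Let $d(\ell)$ be the infimum of $\int_{U_\ell}e^\flat(w)$ over all $w$ such that $w,\nabla_\Eb w\in L^2(U_\ell)$ and $w(\pm\ell,\cdot)=0$. The surface constant, introduced in \cite{Pa}, is the finite limit
\begin{equation}\label{eq-E1}
E_1=-\lim_{\ell\to\infty}\frac{d(\ell)}{2\ell}\,.
\end{equation}

\begin{lem}\label{lem-half}
Let $I\subset\R$ be bounded and open, and let $h\ge0$. Suppose that $w\in H^1(I\times(h,\infty))$ has bounded support and vanishes on the vertical sides of each component of $I\times(h,\infty)$. Then
\[
\int_{I\times(h,\infty)}e^\flat(w)\ge-E_1|I|\,.
\]
\end{lem}

\begin{proof}
Placing $n$ copies of a test function side by side shows that $d(n\ell)\le nd(\ell)$. Letting $n\to\infty$, we get $d(\ell)\ge-2\ell E_1$ for every $\ell>0$. Apply this to $e^{ihs}w(s,t+h)$ over each component of $I$, and sum.
\end{proof}

To transfer this problem to $\omega$, let $P=|\partial\omega|$ and parametrize $\partial\omega$ counterclockwise by arc length, $s\mapsto z(s)$, starting from any point. Let $\nu$ be the inward normal and $k=O(1/L)$ the curvature. The map $\Phi(s,t)=z(s)+t\nu(s)$ has Jacobian $1-tk$. It is a diffeomorphism from $Q=(0,P)\times(0,2T)$ onto $\{t<2T\}$ with one normal segment removed.

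\begin{lem}\label{lem-flat}
There is a smooth real function $\varphi$ on $\overline Q$ with the following property. For $v\in H^1(\omega)$, put $\widetilde v=e^{-i\varphi}\,v\circ\Phi$. Then, almost everywhere in $Q$,
\[
\big|(1-tk)\,e_{\Ab_0}(v)\circ\Phi-e^\flat(\widetilde v)\big|\le CT^{-2}q_\Eb(\widetilde v)\le 2CT^{-2}\,q_{\Ab_0}(v)\circ\Phi\,.
\]
\end{lem}

\begin{proof}
The forms $\Phi^*(\Ab_0\cdot dx)$ and $(-t+kt^2/2)\,ds$ both have exterior derivative $(1-tk)\,ds\wedge dt$. So the first is the sum of the second and an exact form $d\varphi$, and
\[
|\nabla_{\Ab_0}v|^2\circ\Phi=(1-tk)^{-2}\big|(\partial_s+it-ikt^2/2)\widetilde v\big|^2+|\partial_t\widetilde v|^2\,.
\]
Both inequalities follow, since $|tk|+|kt^2|+|\lambda-1|\le CT^{-2}$ in $Q$ by \eqref{eq-T}.
\end{proof}

\subsection{The limiting bulk problem}
Let $K_r=(-r/2,r/2)^2$. The function $g:(0,1)\to[-\frac12,0]$ of \cite{SS} and the bulk constant of \cite{AS} are the finite limits
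\begin{equation}\label{eq-E2}
g(b)=\lim_{r\to\infty}\,\inf_{v\in H_0^1(K_r)}\frac1{r^2}\int\Big(b|\nabla_{\Ab_0}v|^2-|v|^2+\frac12|v|^4\Big)\,,\qquad E_2=-\lim_{b\to1_-}\frac{g(b)}{(1-b)^2}\,.
\end{equation}
In our normalization, the energy per unit area of a square is
\[
c(r)=\inf_{v\in H^1_0(K_r)}\frac1{r^2}\int e_{\Ab_0}(v)\,.
\]
Translating the square changes $\Ab_0$ by a gradient, so it does not change this number. By \eqref{eq-Bog}, every compactly supported $v\in H^1(\R^2)$ satisfies
\begin{equation}\label{eq-rough}
\int e_{\Ab_0}(v)\ge\int\Big(\frac\lambda2|v|^4-\gamma|v|^2\Big)\,.
\end{equation}
Hence $-\gamma^2/2\le c(r)\le0$. The limit $c(\infty)$ equals $\lambda g(1/\lambda)$ if $\lambda>1$, and $0$ otherwise. In both cases $c(\infty)=-E_2\gamma^2+o(\tau^2)$.

\begin{lem}\label{lem-bulk}
We have $c(R)=-E_2\gamma^2+o(\tau^2)$. If $v\in H^1(\R^2)$ vanishes outside a bounded open set $X$, then
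\begin{equation}\label{eq-bulk}
\int e_{\Ab_0}(v)\ge\big(c(R)-o(\tau^2)\big)\,|X^R|\,.
\end{equation}
\end{lem}

\begin{proof}
To prove \eqref{eq-bulk} we may assume that its left side is negative. Then \eqref{eq-rough} gives $\lambda>1$ and $\|v\|_4^4\le2\gamma\|v\|_2^2$. By Cauchy-Schwarz, $\|v\|_2^2\le2\gamma|X|$.

Let $\chi=\min\big(1,L^{-1/4}\dist(\cdot,\R^2\setminus K_R)\big)$. Since $R=L^{1/3}$ and $\tau\ge L^{-1/2}$,
\[
\|\chi\|_2^2=(1-o(1))R^2\,,\qquad\|\nabla\chi\|_2^2\le4RL^{-1/4}=o(\tau)R^2\,.
\]
The function $\chi(\cdot-y)v$ belongs to $H_0^1(y+K_R)$, and it is zero unless $y\in X^R$. We integrate its energy over $y\in\R^2$. Using $\int\chi\nabla\chi=0$ and $\chi^4\le\chi^2$, we obtain
\[
R^2c(R)\,|X^R|\le\iint e_{\Ab_0}\big(\chi(\cdot-y)v\big)\,dx\,dy\le\|\chi\|_2^2\int e_{\Ab_0}(v)+\|\nabla\chi\|_2^2\,\|v\|_2^2\,.
\]
The last term is $o(\tau^2)R^2|X|$, and $|c(R)|\le\tau^2$. Division by $\|\chi\|_2^2$ gives \eqref{eq-bulk}.

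Take $X=K_r$ in \eqref{eq-bulk} and let $r\to\infty$ with $\kappa$ fixed. This gives $c(\infty)\ge c(R)-o(\tau^2)$. Conversely, tiling $K_{nR}$ by $n^2$ squares gives $c(nR)\le c(R)$, and so $c(\infty)\le c(R)$.
\end{proof}

\section{Upper bound of the energy}\label{sec-ub}

\begin{thm}\label{thm-ub}
We have $\mathcal E(\psi,\Ab;\Omega)\le-\cA(\overline\omega)+o(N)$.
\end{thm}

\begin{proof}
By minimality and scaling, $\mathcal E(\psi,\Ab;\Omega)\le\int_\omega e_{\Ab_0}(v)$ for every $v\in H^1(\omega)$. We take $v=v_1+v_2$, where the two terms have disjoint supports.

\emph{Boundary configuration.} Fix $\delta>0$. Choose $\ell$ and a function $\phi$, admissible for $d(\ell)$, such that $\int_{U_\ell}e^\flat(\phi)<-2\ell(E_1-\delta)$. Multiplying $\phi$ by a sufficiently wide cut-off in $t$, we may assume that it has bounded support. Neither $\ell$ nor $\phi$ depends on $\kappa$.

Let $\widetilde v_1$ consist of $\lfloor P/2\ell\rfloor$ copies of $\phi$ placed side by side in $Q$. It vanishes at $s=0$, at $s=P$ and for $t\ge T/2$. It therefore corresponds, as in Lemma~\ref{lem-flat}, to a function $v_1\in H^1(\omega)$ that vanishes in $\{t\ge T/2\}$. Since $\int q_\Eb(\widetilde v_1)=O(L)$, that lemma gives
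\[
\int_\omega e_{\Ab_0}(v_1)=\frac P{2\ell}\int_{U_\ell}e^\flat(\phi)+o(L)\le-(E_1-\delta)|\partial\omega|+o(L)\,.
\]

\emph{Bulk configuration.} The squares of the lattice $R\mathbb Z^2$ that are contained in $\{t>T\}$ have total area $|\omega|-O(RL)$. In each of them, let $v_2$ be a minimizer for $c(R)$, and put $v_2=0$ elsewhere. By Lemma~\ref{lem-bulk},
\[
\int_\omega e_{\Ab_0}(v_2)=-E_2\gamma^2|\omega|+o(N)\,.
\]
The sum of the two energies is at most $-\cA(\overline\omega)+C\delta N+o(N)$, and $\delta$ is arbitrary.
\end{proof}

\begin{rem}\label{rem-limits}
The existence of the limits in \eqref{eq-E1} and \eqref{eq-E2} conceals no further analysis. By tiling and monotonicity in the domain, the limits in $\ell$ and $r$ exist and are infima. The one in $r$ is at least $-\frac12$. The one in $\ell$ is finite too: for $H=\kappa$, \eqref{eq-total} and Lemma~\ref{lem-apriori} give $\int_\omega e_{\Ab_0}(v_1)\ge-CL$ for every choice of $\ell$ and $\phi$ above.

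Finally, substitute $v=\sqrt{1-b}\,w$ in \eqref{eq-E2}, as in \cite[Section~2.3]{FK}. By \eqref{eq-Bog}, the integral becomes $(1-b)^2$ times
\[
\frac b{1-b}\,\|\bar\partial_{\Ab_0}w\|_2^2+\int\Big(\frac12|w|^4-|w|^2\Big)\,.
\]
So $g(b)/(1-b)^2$ is nondecreasing and nonpositive, and it converges as $b\to1_-$.
\end{rem}

\section{Lower bound of the energy}\label{sec-lb}

By \eqref{eq-total}, a lower bound for the energy follows from an upper bound for $m$. We prove a local one. It includes a term on the thin strip $\{t<\eta\}$, where
\[
\eta=L^{-1/4}\,.
\]
This term will matter only when $\partial\widetilde D$ is tangent to $\partial\Omega$.

\begin{thm}\label{thm-lb}
Uniformly over all Borel sets $X\subset\omega$,
\begin{equation}\label{eq-lb}
m(X)+\frac14\int_{X\cap\{t<\eta\}}q_\ab(u)\le\cA(X^{2R})+o(N)\,.
\end{equation}
\end{thm}

\subsection{Estimating the boundary energy}
Suppose first that $X\subset\{t<T\}$ and that $X$ lies over one half of $\partial\omega$. We choose the origin of $s$ so that this half is $\{P/4\le s\le3P/4\}$. Put
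\[
f=[1-\dist(\cdot,X)/T]_+\,,\qquad v=fu\,.
\]
Then $f=0$ in $\{t\ge2T\}$. By \eqref{eq-test} and Lemma~\ref{lem-apriori},
\begin{equation}\label{eq-b1}
\int_\omega|\nabla f|^2|u|^2\le CT^{-3/2}N\,,\qquad\int_\omega q_\ab(v)\le CT^{1/2}N\,.
\end{equation}
Hence, by \eqref{eq-gauge} and \eqref{eq-T},
\begin{equation}\label{eq-b2}
\int_\omega|e_\ab(v)-e_{\Ab_0}(v)|\le2\|\nabla_\ab v\|_2\|(\ab-\Ab_0)u\|_2+\|(\ab-\Ab_0)u\|_2^2\le CT^{-3/4}N\,.
\end{equation}
In particular, $\int_\omega q_{\Ab_0}(v)\le CT^{1/2}N$ as well.

Let $I$ be the set of $s$-coordinates of the points of $\omega$ where $f>0$. It is open and relatively compact in $(0,P)$, and $z(I)\subset X^{3T}$. The function $f$ vanishes on the normal segments over $\partial I$. So \eqref{eq-b2}, Lemma~\ref{lem-flat} and Lemma~\ref{lem-half} give
\[
\int_{\{t>\eta\}}e_\ab(v)\ge\int_{I\times(\eta,2T)}e^\flat(\widetilde v)-o(N)\ge-E_1|X^{3T}\cap\partial\omega|-o(N)\,.
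\]
In the remaining strip we use the pointwise bound $e_\ab(v)\ge\frac14q_\ab(v)-C$. This strip has area $O(\eta L)=o(N)$, and $q_\ab(v)=q_\ab(u)$ almost everywhere in $X$. Inserting both lower bounds and \eqref{eq-b1} into \eqref{eq-cut}, we find
\begin{equation}\label{eq-lb-bnd}
m(X)+\frac14\int_{X\cap\{t<\eta\}}q_\ab(u)\le E_1|X^{3T}\cap\partial\omega|+o(N)\,.
\end{equation}

\subsection{Estimating the bulk energy}
Suppose next that $X\subset\{t\ge T\}$, and put
\[
f=\min(1,t/T)\,[1-\dist(\cdot,X)/R]_+\,,\qquad v=fu\in H_0^1(\omega)\,.
\]
Since $\tau R^2\ge L^{1/6}$, the bounds \eqref{eq-L2} give
\[
\int_\omega|\nabla f|^2|u|^2\le CT^{-3/2}N+\frac{CN}{\tau R^2}=o(N)\,.
\]
By \eqref{eq-int} and \eqref{eq-L2} we then have $\|\bar\partial_\ab v\|_2^2\le CN$. This is the key point, since for $\|\nabla_\ab v\|_2^2$ we only have the bound $CN/\tau$.

Apply \eqref{eq-Bog} with $\ab$ and with $\Ab_0$. As $|\bar\partial_\ab v-\bar\partial_{\Ab_0}v|=|\ab-\Ab_0||v|$, it follows from \eqref{eq-gauge} and \eqref{eq-L2} that
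\[
\int_\omega\big(e_\ab(v)-e_{\Ab_0}(v)\big)=\|\bar\partial_\ab v\|_2^2-\|\bar\partial_{\Ab_0}v\|_2^2+\int_\omega B|v|^2=O(\tau^{1/2}N)=o(N)\,.
\]
The function $v$, extended by zero, vanishes outside $X^R$. Also $|X^{2R}\setminus\omega|\le CRL=o(L^2)$. Therefore \eqref{eq-cut} and Lemma~\ref{lem-bulk} yield
\begin{equation}\label{eq-lb-int}
m(X)\le-\int_\omega e_{\Ab_0}(v)+o(N)\le E_2\gamma^2|X^{2R}\cap\omega|+o(N)\,.
\end{equation}

\subsection{Proof of Theorem~\ref{thm-lb}}
Split $X$ into $X\cap\{t\ge T\}$ and two parts $X_1,X_2\subset\{t<T\}$ that lie over complementary halves of $\partial\omega$. Apply \eqref{eq-lb-int} to the first part and \eqref{eq-lb-bnd} to the other two. The set $X_1^{3T}\cap X_2^{3T}\cap\partial\omega$ has length $O(T)=o(N)$, and $3T\le2R$. The sum of the three bounds is therefore \eqref{eq-lb}.\qed

\begin{corol}\label{cor-global}
We have
\[
m(\omega)=\cA(\overline\omega)+o(N)\,,\qquad L^2\|B\|_2^2+\int_{\{t<\eta\}}q_\ab(u)=o(N)\,.
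\]
\end{corol}

\begin{proof}
By \eqref{eq-total}, Theorem~\ref{thm-ub}, and Theorem~\ref{thm-lb} with $X=\omega$,
\[
\cA(\overline\omega)+L^2\|B\|_2^2-o(N)\le m(\omega)\le\cA(\overline\omega)-\frac14\int_{\{t<\eta\}}q_\ab(u)+o(N)\,.\qedhere
\]
\end{proof}

Together with \eqref{eq-total}, this proves Theorem~\ref{thm-main} for $D=\Omega$.

\section{Proof of the energy estimates}\label{sec-proof}

We shall cut $\omega$ into two pieces, near whose interface $\cA$ has negligible mass. Let $\Sigma$ be the set of points of $\partial\Omega\cap\partial\widetilde D$ at which $\Omega$ and $\widetilde D$ have the same inward normal. Note that $\Sigma\subset\overline D$. Define
\[
V=LD\cup\big(\omega\cap(L\Sigma)^{3R}\big)\,,\qquad W=\omega\setminus V\,,\qquad S=\omega\cap V^1\cap W^1\,.
\]
If the two boundaries meet transversally, then $V=LD$ and the next lemma is immediate. Its proof is there to cover arbitrary tangencies.

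\begin{lem}\label{lem-geom}
We have $V\setminus LD\subset\{t<\eta\}$ and $|S|\le CL$. Moreover,
\[
\cA(V^{3R})=\cA(L\overline D)+o(N)\,,\qquad\cA(V^{3R}\cap W^{3R})=o(N)\,.
\]
\end{lem}

\begin{proof}
Within distance $4R$ of a point of $L\Sigma$, both $\omega$ and $L\widetilde D$ are epigraphs, over their common tangent, of functions of size $O(R^2/L)=o(\eta)$. This proves the inclusion. It follows that $S\subset\{t\le2\}\cup(L\partial\widetilde D)^1$, and so $|S|\le CL$.

Let $\delta=6R/L$, which tends to $0$. Since $W^{3R}$ does not meet $L\Sigma$,
\[
\overline D\subset L^{-1}V^{3R}\subset D^\delta\,,\qquad L^{-1}(V^{3R}\cap W^{3R})\subset\big(D^\delta\cap(\Omega\setminus D)^\delta\big)\setminus\Sigma\,.
\]
As $\delta\downarrow0$, the sets on the right decrease to $\overline D$ and to a subset of $Z=(\overline D\cap\partial\widetilde D)\setminus\Sigma$, respectively. For every Borel set $Y$ we have $\cA(LY)\le CN(|Y\cap\partial\Omega|+|Y\cap\Omega|)$, and $Z$ has zero area. It therefore suffices to show that $Z\cap\partial\Omega$ is countable.

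If it is not, some $x_0\in Z\cap\partial\Omega$ is a limit of points of $\partial\Omega\cap\partial\widetilde D$ from both sides along $\partial\Omega$. The two curves are tangent at $x_0$, and their inward normals are opposite because $x_0\notin\Sigma$. In boundary coordinates for $\Omega$ centered at $x_0$, we thus have locally $D=\{0<t<\theta(s)\}$. The smooth function $\theta$ has zeros $s_-<0<s_+$ arbitrarily close to $0$. The set $\{s_-<s<s_+,\ 0<t<\theta(s)\}$ is open and closed in $D$, and it is nonempty because $x_0\in\overline D$. So $D$ has components of arbitrarily small diameter. This is impossible, as it has only finitely many.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Theorem~\ref{thm-lb} gives
\[
m(V)\le\cA(V^{3R})+o(N)\,,\qquad m(W)\le\cA(W^{3R})+o(N)\,.
\]
The left sides add up to $\cA(\overline\omega)+o(N)$ by Corollary~\ref{cor-global}. So do the right sides, by Lemma~\ref{lem-geom}. Both inequalities are therefore equalities up to $o(N)$, and
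\begin{equation}\label{eq-mV}
m(V)=\cA(L\overline D)+o(N)\,.
\end{equation}

Since $S^{2R}\subset V^{3R}\cap W^{3R}$, Theorem~\ref{thm-lb} also gives $m(S)=o(N)$. Now use \eqref{eq-test} with $f=[1-\dist(\cdot,V)]_+$. This function equals $1$ on $V$ and $0$ on $W\setminus S$, and $|\nabla f|\le\mathbf 1_S$ almost everywhere in $\omega$. Dropping the nonnegative terms on $W$, we get
\[
\int_Ve_\ab(u)+m(V)\le(1+\lambda)\int_S|u|^2\le C\big(L\,m(S)\big)^{1/2}=o(N)\,.
\]
The same bound holds with $V$ and $W$ exchanged. The two left sides add up to zero, by \eqref{eq-test} with $f=1$. Hence
\begin{equation}\label{eq-eV}
\int_Ve_\ab(u)=-m(V)+o(N)\,.
\end{equation}

Finally, $LD\subset V$ and $V\setminus LD\subset\{t<\eta\}$. By Corollary~\ref{cor-global} we may thus replace $V$ by $LD$ in \eqref{eq-mV} and \eqref{eq-eV}, and discard the magnetic term in \eqref{eq-scaled}. We arrive at
\[
\mathcal E(\psi,\Ab;D)=-m(LD)+o(N)=-\cA(L\overline D)+o(N)\,,
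\]
which contains both assertions of the theorem.
\end{proof}

\begin{rem}
The word ``domain'' in Theorem~\ref{thm-main} cannot be replaced by ``open set''. Let $D$ be a smooth domain such that $\overline D\cap\partial\Omega$ is a Cantor set of positive length. Then $\Omega\setminus\overline D$ is a smooth open set whose closure contains all of $\partial\Omega$. Since $E_1>0$ by \cite{Pa}, formula \eqref{eq-main} for this set would contradict the additivity of the energy at $H=\kappa$.
\end{rem}

\end{document}
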